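\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\Z{\mathcal{Z}}
\def\U{\mathcal{U}}
\def\eps{\varepsilon}

\title{Hamiltonian Cycles in Dense and in Random Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hamiltonian $d$-cycle on $n$ vertices is a simple $d$-cycle of size $\binom{n-1}{d}+1$, the largest size permitted by rank. Mathew, Newman, Rabinovich and Rajendraprasad asked whether the complete complex $K_n^d$ has such cycles in every dimension. We show that they exist, and that they obey both the asymptotic form of Dirac's theorem and the hitting time theorem for random graphs.

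Fix $d\ge2$, $\gamma>0$ and any field. Let $X$ be a $d$-complex on $n$ vertices in which every set of $d$ vertices lies in at least $(\frac{d}{d+1}+\gamma)n$ simplices of dimension $d$, and reveal these simplices in random order. With high probability, a Hamiltonian $d$-cycle appears at the very step at which every set of $d$ vertices has been covered twice. The sole exception is a parity obstruction in characteristic $2$, which applies to $K_n^d$ itself. In that case we obtain a simple cycle with one simplex fewer.

The constant $\frac d{d+1}$ is optimal. For the Linial--Meshulam complex it follows that the threshold for Hamiltonicity is $(d\log n+\log\log n)/n$, and we find the limiting probability in the critical window.
\end{abstract}

{\bf Categories: math.CO, math.AT, math.PR}

\section{Introduction}
Two classical theorems explain when a graph has a Hamiltonian cycle. Dirac~\cite{Di} showed that minimum degree $n/2$ suffices. For random graphs, Koml\'os and Szemer\'edi~\cite{KS} found the limiting probability of Hamiltonicity, and Bollob\'as~\cite{Bo} and Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} showed that a graph whose edges arrive in random order typically becomes Hamiltonian as soon as its minimum degree is $2$. Following Krivelevich, Lee and Sudakov~\cite{KLS}, Johansson~\cite{Jo} joined the two statements: the hitting time theorem remains true inside any graph of minimum degree $(\frac12+\gamma)n$.

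Homology gives these questions a meaning in every dimension. A simple $d$-cycle is a nonzero $d$-chain with zero boundary and minimal support. Deleting one of its simplices leaves an acyclic set, and the maximal acyclic sets on $n$ vertices, the hypertrees of Kalai~\cite{Ka}, have $r=\binom{n-1}{d}$ simplices. So a simple $d$-cycle has at most $r+1$ simplices, and it is called \emph{Hamiltonian} when equality holds. For $d=1$ this is the usual notion. For $d\ge2$ it differs greatly from tight Hamiltonian cycles~\cite{RRS} and spanning spheres~\cite{GHMN,LT}, which are required to cover only the vertices. A Hamiltonian $d$-cycle has $\Theta(n^d)$ simplices, and their boundaries span all the $(d-1)$-cycles.

Here even the complete complex $K_n^d$ poses a problem. Mathew, Newman, Rabinovich and Rajendraprasad~\cite{MNRR}, working over $\F_2$ and $\Q$, determined when $K_n^2$ is Hamiltonian, found Hamiltonian $3$-cycles for infinitely many $n$, and built simple $d$-cycles of size $r-O(n^{d-3})$ for all $d$. They left existence in higher dimensions as their main open problem. For general complexes, Meshulam, Newman and Rabinovich~\cite{MNR} found simple cycles whose size is of the order of the square root of the density. Much more is known about the analogue of connectivity. Its threshold in random complexes was found by Linial and Meshulam~\cite{LM} and Meshulam and Wallach~\cite{MW}, and hitting time versions appear in~\cite{HKP,LP,NP}.

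In this paper we prove the analogue of Johansson's theorem in every dimension and over every field (Theorem~\ref{th:main}). If all the degrees of $(d-1)$-simplices in a complex $X$ are at least $(\frac d{d+1}+\gamma)n$, then the random process on $X$ becomes Hamiltonian exactly when these degrees reach $2$, unless the parity obstruction of~\cite{MNRR} excludes Hamiltonian cycles altogether. This answers the existence question for large $n$, gives the asymptotically optimal Dirac condition, and locates the sharp threshold in the Linial--Meshulam complex.

A word on the methods. The constructions of~\cite{MNRR} add one cone at a time. For $d=2$ the resulting hypertrees are simply connected, while the random complex is not simply connected until its density is about $n^{-1/2}$~\cite{BHK}. So they cannot be used at density $O(\log n/n)$. Instead we set aside a sparse set $R$ of $(d-1)$-simplices and cover each of the others exactly twice, by tree-like pieces whose boundaries lie in $R$. One piece is an absorber, in the spirit of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}: by exchanging simplices at its leaves, its boundary can be turned into any cycle on $R$ of the right parity. This separates the two requirements on a Hamiltonian cycle. We first obtain full rank by linear algebra, and then let the absorber cancel the boundary.

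\subsection{Terminology and Preliminaries}
\subsubsection{Standard Notions}
{\bf Simplices.} Throughout, $d\ge2$ is fixed and $r=\binom{n-1}d$. Subsets of $[n]$ of sizes $d+1$, $d$ and $d-1$ are called \emph{faces}, \emph{ridges} and \emph{hinges}. A complex contains all ridges, and is identified with its set of faces. The \emph{degree} of a ridge is the number of faces containing it. We write $\rho x$ for $\rho\cup\{x\}$ and $\rho-a$ for $\rho\setminus\{a\}$.

{\bf Chains and cones.} Every simplex has a reference orientation, and $\partial$ is the boundary operator over a field $\F$. The cone $x*\sigma$ is obtained by writing $x$ in front of the oriented simplex $\sigma$, and is $0$ if $x\in\sigma$. Extended linearly, it satisfies
\begin{equation}\label{eq:cone}
\partial(x*c)=c-x*\partial c .
\end{equation}
The size of a chain is the size of its support. Functions on ridges are extended linearly to chains. A \emph{coboundary} is a function of the form $\rho\mapsto\chi(\partial\rho)$. A \emph{hypertree} is a set of faces whose boundaries form a basis of the space of $(d-1)$-cycles. This space has dimension $r$.

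{\bf Tools.} We use Hall's theorem, and Rado's theorem~\cite{Ra}: a finite family of sets of vectors has a linearly independent system of representatives if every $k$ of the sets together span a space of dimension at least $k$. Besides the usual Chernoff bounds we use the following form. If indicators $I_k$ have probabilities $p_k$ given the past, then
\begin{equation}\label{eq:chernoff}
\Pr\Big[\sum p_k\le\mu\ \text{ and }\ \sum I_k\ge3\mu\Big]\le e^{-\mu},
\end{equation}
because $\exp(\sum I_k-(e-1)\sum p_k)$ is a supermartingale. ``Whp'' means with probability tending to $1$ as $n\to\infty$. Logarithms are natural, and $L=\log n$.

\subsubsection{Less Standard Notions}
{\bf Neighbours and bounded sets.} Two ridges are \emph{neighbours} in a complex if their union is one of its faces. Paths and distances refer to this graph, so each edge of a path uses a face. A set of ridges is \emph{$m$-bounded} if every hinge lies in at most $m$ of its members.

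{\bf Caps.} Let $R$ be a set of ridges. An \emph{$R$-face} is a face all of whose ridges lie in $R$. A \emph{cap} at a ridge $\rho\notin R$ is a face whose only ridge outside $R$ is $\rho$. We write $\Z(R)$ for the space of $(d-1)$-cycles supported on $R$. Its annihilator $\Z(R)^\perp$ consists of the restrictions of coboundaries to $R$.

\section{The Hitting Time of Hamiltonicity}
Call $n$ \emph{exceptional} if $\F$ has characteristic $2$ and both $d$ and $r$ are even. There are two immediate obstructions to Hamiltonicity; the second is the parity condition of~\cite{MNRR}.

\begin{claim}\label{cl:necessary}
Every ridge lies in at least two faces of a Hamiltonian cycle. For exceptional $n$ there are no Hamiltonian cycles.
\end{claim}
\begin{proof}
A Hamiltonian cycle contains a hypertree, so it covers every ridge, and no cycle covers a ridge exactly once. In characteristic $2$ a simple cycle is a multiple of a cycle over $\F_2$. All its degrees are even, so $d+1$ times its size is even.
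\end{proof}

Our main result says that these are typically the only obstructions.

\begin{theorem}\label{th:main}
Fix $d\ge2$, $\gamma>0$ and a field $\F$. Let $X\subseteq K_n^d$ be a complex in which every ridge has degree at least $(\frac d{d+1}+\gamma)n$. Order the faces of $X$ uniformly at random, and let $Y^*$ be the shortest initial segment in which every ridge has degree at least $2$. Then whp $Y^*$ supports a Hamiltonian $d$-cycle over $\F$ if $n$ is not exceptional, and a simple $d$-cycle of size $r$ if $n$ is exceptional.
\end{theorem}

It suffices to treat $\F=\F_\ell$ for a prime $\ell$. Indeed, the supports of simple cycles depend only on the characteristic. Moreover, every $r$ faces of a Hamiltonian cycle over $\F_3$ are acyclic over $\Q$, while any $r+1$ faces support a cycle over $\Q$. So its support is also that of a Hamiltonian cycle over $\Q$.

The cycle will be assembled from the following pieces, defined relative to a set $R$ of ridges.

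\begin{definition}[patch]
A \emph{patch} is built from one ridge outside $R$ by adding distinct faces one at a time. Its \emph{own} ridges are the initial ridge and the ridges outside $R$ of its faces. An own ridge is \emph{open} if it lies in at most one face of the patch. Each new face must contain exactly one of the current own ridges, and that ridge must be open. A patch with no faces is \emph{trivial}, and a patch with no open ridges is \emph{closed}.
\end{definition}

A patch is closed by adding caps at its open ridges. In a closed patch $W$, the faces are the vertices of a tree whose edges are the own ridges. Hence the faces can be oriented so that their sum $z_W$ has its boundary in $\Z(R)$. Every chain on $W$ whose boundary is supported on $R$ is a multiple of $z_W$.

\begin{lemma}\label{lem:assemble}
Let $W_0,\dots,W_m$ be closed patches whose sets of own ridges partition the ridges outside $R$, and let $T$ be a set of $R$-faces. Suppose that $\partial z_{W_1},\dots,\partial z_{W_m}$, together with $\partial\sigma$ for $\sigma\in T$, form a basis of $\Z(R)$. Then $H=W_0\cup\dots\cup W_m\cup T$ has $r+1$ faces, and every nonzero cycle supported on $H$ is simple.
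\end{lemma}
\begin{proof}
Delete one face of $W_0$ to obtain $H'$. It is enough to show that $H'$ is a hypertree, since the cycles on $H$ then form a space of dimension one.

A cycle on $H'$ restricts on each $W_i$ to a multiple of $z_{W_i}$. The multiple on $W_0$ is zero, and so by the independence of the basis the cycle is zero. Next, take any $(d-1)$-cycle. Root the tree of each patch, using the deleted face as the root of $W_0$. Moving away from the roots, cancel the coefficient of each own ridge by a multiple of the boundary of its face farther from the root. What remains lies in $\Z(R)$, and is therefore the boundary of a chain on $H'$.
\end{proof}

The hypothesis of the lemma places no condition on $\partial z_{W_0}$. We shall choose the caps of $W_0$ last, so that the sum of all the faces of $H$ is a cycle.

\section{Proof of Theorem~\ref{th:main}}
{\bf Conventions.} The field is $\F_\ell$. Put $N(\rho)=\{x\notin\rho:\rho x\in X\}$. Each such set has at least $2n/3$ elements, and any $d+1$ of them have at least $\gamma n$ elements in common. We use small positive constants $\delta,\eta,\eps$, depending only on $d$, and set
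\[
\beta=(\log L)^{-2},\qquad h=\lceil L^{0.01}\rceil .
\]
Every fixed power of $\beta$ is $L^{-o(1)}$. Implicit constants may depend on $d,\gamma,\ell,\delta,\eta,\eps$. In expressions $O(\eps)$ and $O(\eps n)$ they depend on $d$ only.

\subsection{The random process}
Give each face of $X$ three independent exponential clocks, numbered $0,1,2$, of rates $1-2\eta,\eta,\eta$. A face arrives when its first clock rings, so the order of arrival is uniform. Let $t_0$ be the time at which the expected number of ridges of degree at most $1$ equals $L$. Let $Y_i$ be the set of faces whose clock $i$ has rung by time $t_0$.

A ridge is \emph{low} if its degree in $Y_0$ is less than $\delta L$. Let $G$ consist of $Y_0$ and the two earliest faces at each low ridge. From now on, neighbours and paths are taken in $G$. The following estimates are proved in Appendix~\ref{app}.

\begin{claim}\label{cl:process}
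We have $t_0=\Theta(L/n)$. If $\delta,\eta$ are small enough, then whp $G\cup Y_1\cup Y_2\subseteq Y^*$ and the following hold.
\begin{itemize}
\item[(a)] All degrees in $G$ are $O(L)$. There are at most $n^{0.2}$ low ridges, and no two are within distance $4$.
\item[(b)] For every hinge $\tau$ and every set $A$ of $a$ vertices, the number of faces $\tau xy\in G$ with $x,y\in A$ is $O\big(a(aL/n+\sqrt L)\big)$.
\item[(c)] For no nonempty set $S$ of at most $L$ ridges are there $2d|S|$ face-disjoint paths of length at most $2$, each joining two distinct members of $S$.
\end{itemize}
\end{claim}

We reveal $Y_0$ and all the clocks of the faces that contain a low ridge, and assume (a)--(c). Every other face of $X$ still belongs to $Y_1$, and to $Y_2$, independently with probability $\Theta(L/n)$. Only such faces of $Y_1$ and $Y_2$ will be used.

Two distinct ridges $\rho,\rho'$ have $O(1)$ common neighbours. Indeed, a common neighbour not contained in $\rho\cup\rho'$ has the form $(\rho\cap\rho')y$. Different vertices $y$ give face-disjoint paths, so (c) applies.

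\begin{definition}[entangled set]
A nonempty set $S$ of ridges is \emph{entangled} if each $\rho\in S$ can be given $2d$ paths of length at most $2$ from $\rho$ to $S\setminus\{\rho\}$, so that all $2d|S|$ paths are face-disjoint.
\end{definition}

\begin{claim}\label{cl:count}
At most $L^{3s}$ functions from the ridges to $\F_\ell$ have an entangled support of size $s$.
\end{claim}
\begin{proof}
Join two ridges if their distance is at most $2$. This graph has maximum degree $\Delta=O(L^2)$. Each component that it induces on an entangled set is entangled, and by (c) has more than $L$ members. The number of connected sets of size $j>L$ is at most $n^d(e\Delta)^j\le(e^{d+1}\Delta)^j$. There are at most $2^s$ ways to choose the sizes of the components and $\ell^s$ ways to choose the values.
\end{proof}

\subsection{The choice of $R$}
Independently for each ridge $\rho$, make the following random choices.
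\begin{itemize}
\item A \emph{colour}: red with probability $\beta$, blue and green with probability $\eps$ each, and otherwise white.
\item If $\rho$ is blue, a \emph{mark} $1$ or $2$ with probability $\alpha$ each, and otherwise no mark. The constant $\alpha>0$ comes from Lemma~\ref{lem:tree}.
\item An \emph{address} $(\tau,i)$, where $\tau$ is a uniformly random hinge of $\rho$, and $i\in[h]$ has probability proportional to $h+i$.
\end{itemize}
Lemma~\ref{lem:tree} will couple the marks with $Y_1$, without changing their distribution given $G$ and the colours. The addresses and $Y_2$ are independent of that coupling.

Let $\rho$ be a ridge that is not low, with address $(\tau,i)$. Among the faces $\rho y\in Y_0$, count those in which the $d$ ridges other than $\rho$ are
\begin{itemize}
\item[(1)] all red;
\item[(2)] red, except for one that has mark $1$;
\item[(3)] red, except for $\tau y$, which is green and has address $(\tau,j)$. Here there is one count for each $j\in\{i-1,i+1\}\cap[h]$.
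\end{itemize}
Given the address of $\rho$, the expectations are $\Theta(\beta^dL)$, $\Theta(\beta^{d-1}L)$ and $\Theta(\beta^{d-1}L/h)$. Call $\rho$ \emph{poor} if count (1) is not within a factor $2$ of its expectation, and \emph{weak} if another count is below half of its expectation. Being poor depends only on $G$ and the colours.

\begin{claim}\label{cl:sparse}
Whp every ridge is within distance $2$ of at most $L^{0.1}$ poor or weak ridges.
\end{claim}
\begin{proof}
Fix $k=\lfloor L^{0.1}\rfloor$ ridges that are not low, and fix their addresses. At each such ridge $\rho$, ignore the faces that contain another of the $k$ ridges, or a common neighbour of $\rho$ and another of them. Only $O(k)$ faces at $\rho$ are ignored, and the remaining counts at different ridges are independent. Each count is binomial with mean at least $L^{0.98}$. So all $k$ ridges are poor or weak with probability at most $\exp(-kL^{0.97})$. There are $n^dL^{O(k)}$ choices of $k$ ridges in a ball of radius $2$, and a union bound finishes the proof.
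\end{proof}

We now give degree $2$ to all low and poor ridges. First select the two earliest faces at each low ridge. By Claim~\ref{cl:process}(a), faces selected for different low ridges share no ridge. Then, as long as some poor ridge $\rho$ lies in fewer than two selected faces, select a face of $Y_0$ at $\rho$ whose other ridges are not low, not poor, and not in any selected face. At most two faces are selected for each low or poor ridge. So by Claim~\ref{cl:sparse} only $O(L^{0.1})$ of the at least $\delta L$ faces at $\rho$ are excluded, and the selection is possible.

Let $D$ be the set of ridges of the selected faces, and let $D^+$ consist of $D$ and the weak ridges. Every ridge has $O(L^{0.1})$ neighbours in $D^+$. For a hinge $\tau$, each ridge $\tau x$ that is not low has at least $\delta L$ neighbours of the form $\tau y$. Double counting shows that
\begin{equation}\label{eq:D}
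D^+\text{ is }O(nL^{-0.9})\text{-bounded}.
\end{equation}
Define
\[
R=\{\text{red ridges}\}\setminus D^+,\qquad Q_i=\{\text{ridges with mark }i\}\setminus D\quad(i=1,2).
\]
The selected faces form patches, the \emph{repair patches}, whose own ridges partition $D$. Their open ridges are neither low nor poor. We say that $R$ has \emph{density} $\beta$ and that $Q_2$ has density $\eps\alpha$.

\begin{claim}\label{cl:R}
Whp the following hold.
\begin{itemize}
\item[(a)] Every ridge that is neither low nor poor lies in $\Theta(\beta^dL)$ faces of $Y_0$ whose other ridges are in $R$.
\item[(b)] Every ridge of $R$ lies in $\Omega(\beta^{d-1}L)$ faces of $Y_0$ that are caps at members of $Q_1$.
\item[(c)] Let $\tau_1,\dots,\tau_j$ be a bounded number of distinct hinges, let $C_1,\dots,C_j\in\{R,Q_2\}$, and let $A$ be $[n]$ or an intersection of at most $d+1$ sets $N(\rho)$. The number of $x\in A$ with $\tau_ix\in C_i$ for all $i$ is $(1+o(1))|A|$ times the product of the densities of the $C_i$.
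\end{itemize}
\end{claim}
\begin{proof}
Removing $D^+$ affects $O(L^{0.1})$ faces at each ridge, which gives (a) and (b). Before the removal, (c) follows from Chernoff's bound and a union bound over polynomially many choices. By (\ref{eq:D}), the removal changes each count by $o(\beta^jn)$.
\end{proof}

\subsection{Growing the absorber}
\begin{lemma}\label{lem:tree}
For small enough $\eps$ there is a constant $\alpha>0$ for which the marks can be coupled with $Y_1$ so that whp the following holds. There is a nontrivial patch $W\subseteq Y_1$ whose ridges are white or blue and lie outside $D$, and every member of $Q_1\cup Q_2$ is an open ridge of $W$.
\end{lemma}
\begin{proof}
Fix the colours, and hence $D$. Whp the ridges that are not white or lie in $D$ form a $3\eps n$-bounded set. Call a ridge \emph{free} if it is white, lies outside $D$, and is not yet a ridge of $W$. Start $W$ with one free ridge, and put this ridge in a queue.

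We perform a number of \emph{runs} that is Poisson with mean $\eps n^d$. Whp this number is at most $M=2\eps n^d$. A run removes a ridge $(a_1,\dots,a_d)$ from the queue and makes $4d$ steps, each replacing one coordinate of the current ridge by a new vertex. The coordinates are replaced in the order
\[
1,1,2,2,\dots,d,d,\;1,1,2,2,\dots,d,d .
\]
At a step from $\rho$, a vertex $x\in N(\rho)$ is \emph{admissible} if all ridges of $\rho x$ other than $\rho$ are free. In the last step only, the final ridge of the run may instead be a blue ridge outside $D$ and $W$. We reveal which faces $\rho x$ with $x$ admissible lie in $Y_1$, choose one uniformly, and add it to $W$. If there is none, the run is abandoned. A completed run puts two of its open ridges in the queue, one created in step $2d+1$ and one in step $2d+2$. These exist as $d\ge2$, and consist of vertices chosen during the run.

No step is made twice from the same ridge, so no face is examined twice. No step is made from a blue ridge, so blue ridges of $W$ stay open.

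We stop if the queue is empty or the ridges of $W$ cease to be $C\eps n$-bounded, where $C=C(d)$ is specified next. For small $\eps$, until then every step has at least $n/2$ admissible vertices. So it fails with probability $o(1)$, and it chooses each admissible vertex with probability between $1/(2n)$ and $2/n$.

\medskip\noindent{\bf Whp we never stop.} A run lengthens the queue by one with probability $1-o(1)$ and otherwise shortens it by one, so whp the queue never empties. Given the past, a run chooses all the vertices of a given set $I$ with probability at most $(8d/n)^{|I|}$. By (\ref{eq:chernoff}), whp each $I$ with $|I|\le d-1$ is chosen by at most $3M(8d/n)^{|I|}$ runs. It is then contained in at most $1+6M(8d/n)^{|I|}$ starting ridges.

A run creates a ridge containing a hinge $\tau$ only if its starting ridge contains some $I\subseteq\tau$ and it chooses the rest of $\tau$. The conditional probabilities of this sum to at most
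\[
\sum_{I\subseteq\tau}\big(1+6M(8d/n)^{|I|}\big)(8d/n)^{d-1-|I|}=O(\eps n).
\]
A run creates at most $4d^2$ ridges. A second use of (\ref{eq:chernoff}) gives the required bound, with $C$ depending only on $d$.

\medskip\noindent{\bf Every blue ridge can be reached.} Consider a run from $(a_1,\dots,a_d)$ and a blue ridge $q=(q_1,\dots,q_d)$ outside $D$ and $W$. Choose distinct vertices $m_1,\dots,m_d$ outside these two ridges so that all the ridges
\[
(m_1,\dots,m_i,a_{i+1},\dots,a_d)\ \ (1\le i\le d),\qquad (q_1,\dots,q_i,m_{i+1},\dots,m_d)\ \ (1\le i<d)
\]
are free. Each of them contains some $m_j$, and the non-free ridges are $O(\eps n)$-bounded. So there are at least $n^d/2$ choices.

This gives a sequence of ridges from the start to $q$ in which consecutive terms have the form $\tau a,\tau b$. Join each of these $2d$ pairs by two steps through $\tau y$, where $y\in N(\tau a)\cap N(\tau b)$. We take $y$ different from all other vertices of the route, and such that all ridges containing $y$ in the two faces are free. There are at least $n/3-O(\eps n)\ge n/4$ choices of $y$. The ridges created along such a route are distinct, so each of its steps is admissible. Thus there are at least $\frac12n^d(n/4)^{2d}$ routes, each followed with probability at least $(2n)^{-4d}$. Hence the run ends at $q$ with probability at least $\kappa n^{-d}$, where $0<\kappa<1$ depends only on $d$.

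\medskip\noindent{\bf The coupling.} Using extra randomness, we can therefore let each run \emph{name} at most one blue ridge, in such a way that each blue ridge is named with probability exactly $\kappa n^{-d}$ given the past, and a run that names a ridge outside $D$ and $W$ ends at that ridge. If we have stopped, the remaining names are drawn with the same probabilities. The number of runs is Poisson, so the blue ridges are named at least once independently, each with probability $2\alpha:=1-e^{-\kappa\eps}$. Give each named ridge mark $1$ or $2$ by a fair coin. If we never stop, every marked ridge outside $D$ is an open ridge of $W$.
\end{proof}

\subsection{Covering the other ridges}
\begin{lemma}\label{lem:cover}
Whp there are closed patches $W_1,\dots,W_m\subseteq G\cup Y_2$, with $m=O(n^d/h)$, whose own ridges partition the ridges outside $R$ and $W$, and for which $\partial z_{W_1},\dots,\partial z_{W_m}$ are linearly independent.
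\end{lemma}
\begin{proof}
Let $V$ be the set of ridges that are not red and lie outside $D$ and $W$. It is independent of the addresses, and its complement is $O(\eps n)$-bounded. Put
\[
A_{\tau,i}=\{x:\ \tau x\in V\text{ is not weak and has address }(\tau,i)\}.
\]
The probabilities of the addresses $(\tau,i)$ are $\Theta(1/h)$ and increase with $i$ in steps of $\Theta(1/h^2)$. By Chernoff's bound and (\ref{eq:D}), whp all the sets $A_{\tau,i}$ have size $\Theta(n/h)$, their sizes increase with $i$, and
\begin{equation}\label{eq:inherit}
|N(\tau x)\cap A_{\tau,i}|\ge0.6\,|A_{\tau,i}|\qquad\text{for all }x\notin\tau .
\end{equation}

\noindent{\bf Matchings.} Join $x\in A=A_{\tau,i}$ to $y\in B=A_{\tau,i+1}$ if $\tau xy\in Y_0\cup Y_2$ and all its ridges other than $\tau x,\tau y$ lie in $R$. Write $\Gamma$ for neighbourhoods in this bipartite graph. We claim that whp, for all $\tau$ and $i<h$, every subset $S$ of one side satisfies
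\begin{equation}\label{eq:expand}
|\Gamma(S)|\ge\min\{|S|,|B'|/2\},
\end{equation}
where $B'$ is the other side.

All green ridges outside $D$ lie in $V$. By count (3), every vertex has $\Omega(\beta^{d-1}L/h)$ edges coming from $Y_0$. Suppose that $|S|\le n/h^2$ and $|\Gamma(S)|<|S|$. By Claim~\ref{cl:process}(b), $S\cup\Gamma(S)$ spans only $O(|S|L/h^2)$ such edges, a contradiction.

Now let $|S|>n/h^2$, and let $S'\subseteq B'$ have size at least $|B'|/2$. By (\ref{eq:inherit}), $\tau xy\in X$ for $\Omega(n^2/h^3)$ pairs $(x,y)\in S\times S'$. The ridges $(\tau-a)xy$, $a\in\tau$, are all red with probability $\beta^{d-1}$, independently for different pairs. Apply Chernoff's bound and a union bound over all hinges and all disjoint vertex sets $S,S'$ with this many pairs. Whp $\Omega(\beta^{d-1}n^2/h^3)$ of the pairs have all these ridges red. By (\ref{eq:D}), the same is true with $R$ in place of the red ridges. The probability that none of the corresponding faces lies in $Y_2$ is $e^{-\omega(n)}$. Another union bound proves (\ref{eq:expand}).

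Suppose that $S\subseteq A$ has $|\Gamma(S)|<|S|$. Then (\ref{eq:expand}) gives $|S|>|B|/2\ge|A|/2$. The set $S'=B\setminus\Gamma(S)$ has $|\Gamma(S')|\le|A|-|S|<\min\{|S'|,|A|/2\}$, contrary to (\ref{eq:expand}). So by Hall's theorem $A$ can be matched into $B$.

\medskip\noindent{\bf Patches.} For each $\tau$, these matchings split $\bigcup_iA_{\tau,i}$ into paths ending in $A_{\tau,h}$. Each path gives a patch, possibly trivial, with own ridges $\tau x$. Add the repair patches, and a trivial patch for each weak ridge outside $D$ and $W$. The own ridges now form the required partition, and no open ridge is low or poor.

Designate one open ridge in each patch; for a path, take its end in $A_{\tau,h}$. Each designated ridge lies in $D^+$ or has an address with second coordinate $h$. So whp the set $E$ of designated ridges is $O(n/h)$-bounded, and $m=|E|=O(n^d/h)$.

\medskip\noindent{\bf Independence.} Using Claim~\ref{cl:R}(a), add caps from $Y_0$ until the designated ridges have degree $1$ and all other own ridges have degree $2$. Orient each patch coherently. The patch of $e\in E$ can be closed by any of $\Theta(\beta^dL)$ available caps in $Y_0$. Let $B_e$ be the set of resulting boundaries. By Rado's theorem it suffices to show that, for each nonempty $S\subseteq E$, the set $\bigcup_{e\in S}B_e$ has rank at least $|S|$.

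Let $S'$ be the set of ridges of $R$ that lie in available caps at $S$. The difference of two members of $B_e$ is supported exactly on the $2d$ ridges of $R$ in the two caps. These differences cover $S'$, so the rank is at least $|S'|/(2d)$.

Each available cap at $S$ has the form $\tau xy$, with $x\in S_\tau=\{x:\tau x\in S\}$ and $y\in S'_\tau$, defined likewise. Let $k=\Theta(n/h)$ be an integer bounding all $|S_\tau|$. Split $S'_\tau$ into at most $1+|S'_\tau|/k$ parts of size at most $k$, and apply Claim~\ref{cl:process}(b) to the union of $S_\tau$ with each part. This bounds the number of such caps by $O(L/h)(|S_\tau|+|S'_\tau|)$. Summing over $\tau$,
\[
\beta^dL|S|=O(L/h)\,(|S|+|S'|).
\]
Since $\beta^dh\to\infty$, we get $|S'|\ge2d|S|$.
\end{proof}

\subsection{A local test for coboundaries}
Let $\U=\Z(R)$ if $\ell$ is odd. If $\ell=2$, let $\U$ be the space of members of $\Z(R)$ of even size; then $\U^\perp$ is spanned by $\Z(R)^\perp$ and the constant function $1$. We show that a function far from $\U^\perp$ detects many exchanges of caps. The proof combines averaging over cones, as in~\cite{LM,MW}, with plurality decoding, as in~\cite{BLR}.

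Fix $\varphi:R\to\F_\ell$. A vertex $x\notin\rho$ is an \emph{apex} of a ridge $\rho$ if $(\rho-a)x\in R$ for all $a\in\rho$. In this case put $g(\rho,x)=\varphi(x*\partial\rho)$. By Claim~\ref{cl:R}(c), every ridge has $(1+o(1))\beta^dn$ apexes. A \emph{test} is a triple $(\rho,x,x')$ where $x,x'$ are distinct apexes of $\rho$. It is a \emph{$C$-test} if $\rho\in C$, and it \emph{fails} if $g(\rho,x)\ne g(\rho,x')$. An $R$-face $\sigma$ is \emph{violated} if $\varphi(\partial\sigma)\ne0$. These notions refer to $K_n^d$.

\begin{lemma}\label{lem:test}
Assume Claim~\ref{cl:R}(c). The following hold uniformly in $\varphi$.
\begin{itemize}
\item[(i)] Let $w$ be the fraction of $R$-faces that are violated and lie in $X$. Then $\varphi$ differs from some member of $\Z(R)^\perp$ on $O(w|R|)$ ridges.
\item[(ii)] Let $f$ be the fraction of $Q_2$-tests $(q,x,x')$ that fail and have $qx,qx'\in X$. Then $\varphi$ differs from some member of $\U^\perp$ on $O(f|R|)$ ridges.
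\end{itemize}
\end{lemma}
\begin{proof}
We must avoid losing any power of $\beta$, and we count as follows. A \emph{pattern} is a bounded set of vertices in which some $d$-subsets are labelled $R$ or $Q_2$. A \emph{copy} is an injection into $[n]$ that respects the labels. Apply Claim~\ref{cl:R}(c) one vertex at a time. All copies of an induced subpattern have the same number of extensions, up to a factor $1+o(1)$. If we also require some faces to lie in $X$, each containing a new vertex and at most $d+1$ being completed by each new vertex, then a constant fraction of the extensions of each copy remain. This gives the following rule.

\begin{quote}
Let $P,P_1,\dots,P_j$ be induced subpatterns of a pattern. Suppose that each such extension of a bad copy of $P$ contains a bad copy of some $P_i$. Then the fraction of bad copies of $P$ is at most a constant times the sum of the fractions of bad copies of the $P_i$.
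\end{quote}

In each pattern below we impose only the labels that are stated or needed to make the stated tests.

\medskip\noindent{\bf Step 1: few tests fail.} Let $f_C$ be the fraction of $C$-tests that fail, $f_{\rm all}$ the fraction of all tests that fail, and $w'$ the fraction of $R$-faces that are violated. For $y\notin\rho$ put $\rho_a^y=(\rho-a)y$. By (\ref{eq:cone}), $\partial\rho=\partial(y*\partial\rho)$. So for a common apex $x$,
\begin{equation}\label{eq:split}
g(\rho,x)=\sum_{a\in\rho}\pm\, g(\rho_a^y,x),
\end{equation}
with signs independent of $x$.

Extend a $Q_2$-test $(q,x,x')$ by vertices $y,z,y',z'$, in this order, so that
\[
(q_a^y,x,z),\quad (q_a^{y'},x',z')\quad(a\in q),\qquad\text{and}\quad(q,z,z')
\]
are $Q_2$-tests with both of their faces in $X$. The vertices $y,y'$ complete $d$ required faces each, and $z,z'$ complete $d+1$ each. No labelled set contains two of $x,x',z,z'$, so all these tests are induced subpatterns. By (\ref{eq:split}), if $(q,x,x')$ fails then one of the displayed tests fails. Hence $f_{Q_2}=O(f)$.

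Similarly, extend an $R$-face $\sigma$ by a vertex $y$ so that the $d+1$ faces of $y*\partial\sigma$ are $R$-faces of $X$. This gives $w'=O(w)$. If an $R$-test $(\rho,x,x')$ fails, then $\rho x$ or $\rho x'$ is violated, so $f_R=O(w')$.

Finally, for $C\in\{R,Q_2\}$, extend an arbitrary test, or an $R$-test, $(\rho,x,x')$ by a vertex $y$ so that all $(\rho_a^y,x,x')$ are $C$-tests. By (\ref{eq:split}), $f_{\rm all}$ and $f_R$ are $O(f_C)$. Altogether
\[
\theta:=f_{\rm all}+f_R=O(\min\{f,w\}).
\]

\noindent{\bf Step 2: decoding.} For every ridge $\rho$, let $\bar g(\rho)$ be a most frequent value of $g(\rho,x)$. Say that a pair $(\rho,x)$, with $x$ an apex of $\rho$, \emph{deviates} if $g(\rho,x)\ne\bar g(\rho)$. At each $\rho$, the fraction of deviating pairs is at most the fraction of failing tests. So deviating pairs form an $O(\theta)$ fraction of all pairs, and also of the pairs with $\rho\in R$.

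Given $\rho\in R$ and $v\notin\rho$, add a common apex $x$ of all the ridges of $\rho v$. Since $\partial\partial=0$, the signed sum of $g(\rho',x)$ over the ridges $\rho'$ of $v*\rho$ vanishes. So if $\bar g(\partial(v*\rho))\ne0$, then one of the pairs $(\rho',x)$ deviates. By the rule and averaging, there is a vertex $v$ such that $\bar g(\partial(v*\rho))\ne0$ for only $O(\theta|R|)$ ridges $\rho\in R$. By (\ref{eq:cone}), on all other ridges of $R$ the function $\bar g$ agrees with the coboundary $\rho\mapsto\bar g(v*\partial\rho)$.

\medskip\noindent{\bf Step 3: the remainder.} Let $\psi=\varphi-\bar g$ on $R$. Call an $R$-face \emph{regular} if none of the pairs formed by one of its ridges and the opposite vertex deviates. All but an $O(\theta)$ fraction of the $R$-faces are regular. If $\rho x$ is regular, then
\begin{equation}\label{eq:regular}
\psi(\rho)=\varphi(\rho)-g(\rho,x)=\varphi(\partial(x*\rho)).
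\end{equation}
So if $\psi(\rho)\ne0$, then every $R$-face at $\rho$ is irregular or violated. Hence $\psi$ has support of size $O((\theta+w')|R|)$, which proves (i).

By (\ref{eq:regular}), a regular face $\tau xy$ has $\psi(x*\tau)=-\psi(y*\tau)$. Let $\ell$ be odd, and extend $\tau x\in R$ by $y,z$ so that all ridges in $\tau xyz$ lie in $R$. If $\tau xy$, $\tau yz$ and $\tau zx$ are regular, then $2\psi(x*\tau)=0$. So $\psi$ has support of size $O(\theta|R|)$.

Let $\ell=2$. Then $\psi$ is constant on the ridges of a regular face. Use the pattern on $v_1,\dots,v_{3d}$ in which every $d+1$ consecutive vertices form an $R$-face. The subpattern induced by the first $d$ and the last $d$ vertices is just a pair of disjoint ridges of $R$. So $\psi$ takes different values on only an $O(\theta)$ fraction of such pairs. Each ridge is disjoint from all but $o(|R|)$ members of $R$. Hence the less frequent value of $\psi$ is taken $O(\theta|R|)$ times. This proves (ii).
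\end{proof}

\subsection{Spanning and absorbing}
\begin{lemma}\label{lem:span}
Whp the boundaries of the $R$-faces of $Y_0\cup Y_2$ span $\Z(R)$.
\end{lemma}
\begin{proof}
Otherwise some $\varphi\notin\Z(R)^\perp$ violates none of these faces. We may assume that its support $S$, of size $s$, is smallest in its coset modulo $\Z(R)^\perp$. By Claim~\ref{cl:R}(a), each $\rho\in S$ lies in at least $2d(d+1)$ of the $R$-faces of $Y_0$. Each of them contains another member of $S$. By Hall's theorem, every $\rho\in S$ can be given $2d$ of these faces for itself. So $S$ is entangled.

There are $\Theta(\beta^dn|R|)$ $R$-faces in $K_n^d$. By Lemma~\ref{lem:test}(i), $\varphi$ violates $\Omega(\beta^dns)$ faces of $X$. For a fixed $\varphi$, none of them lies in $Y_2$ with probability $\exp(-\Omega(\beta^dLs))$. By Claim~\ref{cl:count}, the lemma fails with probability at most $\sum_{s\ge1}L^{3s}\exp(-\Omega(\beta^dLs))=o(1)$.
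\end{proof}

Orient the faces of $W$ coherently. This determines the orientation of any cap added to $W$.

\begin{lemma}\label{lem:absorb}
Whp there is a coset of $\U$ in $\Z(R)$ each of whose members equals $\partial z_{W_0}$ for some closed patch $W_0$ obtained from $W$ by adding caps from $Y_0\cup Y_2$.
\end{lemma}
\begin{proof}
At certain open ridges $q$ we prepare two caps, a \emph{default} and an \emph{alternative}. All other open ridges get a fixed cap from $Y_0$. Switching $q$ to its alternative changes the boundary by a cycle $u_q$ on the $2d$ ridges of $R$ in the two caps, so $u_q\in\U$. We must show that every member of $\U$ is a subset sum of the vectors $u_q$. We use characters, as Alon, Linial and Meshulam~\cite{ALM} do for additive bases, and two kinds of switches.

\medskip\noindent{\bf Switches in $Q_1$.} Join $\rho\in R$ to $q\in Q_1$ if $\rho$ lies in a cap at $q$ in $Y_0$. By Claim~\ref{cl:R}, the degrees are $\Omega(\beta^{d-1}L)$ in $R$ and $O(\beta^dL)$ in $Q_1$. As $\beta\to0$, Hall's theorem gives each $\rho\in R$ its own $2d(\ell-1)$ neighbours in $Q_1$. Split them into $2d$ ordered \emph{groups} of size $\ell-1$. At each such neighbour $q$, prepare the cap containing $\rho$ and one other cap from $Y_0$. Choose the default so that $\rho$ has coefficient $1$ in $u_q$.

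\medskip\noindent{\bf Switches in $Q_2$.} Each $q\in Q_2$ has $\Theta(\beta^dn)$ caps in $X$. With probability $1-o(1)$ at least two of them lie in $Y_2$, and then we prepare a uniformly random ordered pair of these. Otherwise $q$ gets a fixed cap from $Y_0$, and we put $u_q=0$. These choices are independent for different $q$.

\medskip
Now switch at random. In each group, switch the first $k$ members, where $k$ is uniform in $\{0,\dots,\ell-1\}$. Switch each $q\in Q_2$ with probability $\frac12$. All choices are independent. Let $\xi\in\U$ be the total change, let $\zeta=e^{2\pi i/\ell}$, and for $\varphi:R\to\F_\ell$ put $c(\varphi)=\E_\xi\,\zeta^{\varphi(\xi)}$. This is a product of one factor for each group and one for each $q\in Q_2$. Fix a set $\Phi$ containing one function of smallest support from each nonzero coset of $\U^\perp$. By Fourier inversion, for every $u\in\U$,
\begin{equation}\label{eq:fourier}
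\Pr[\xi=u]\ \ge\ \frac1{|\U|}\Big(1-\sum_{\varphi\in\Phi}|c(\varphi)|\Big).
\end{equation}

Let $\varphi\in\Phi$ have support $S$, of size $s$. Suppose that some $\rho\in S$ has a group whose vectors $u_q$ meet $S$ only in $\rho$. The factor of this group is $\frac1\ell\sum_k\zeta^{k\varphi(\rho)}=0$. So if $c(\varphi)\ne0$, then every group of every $\rho\in S$ has a member $q$ whose two caps contain another ridge of $S$. These caps give a path of length at most $2$ from $\rho$ to that ridge. Caps at different ridges $q$ are different faces. Hence $S$ is entangled.

Each $q\in Q_2$ with $\varphi(u_q)\ne0$ contributes a factor of absolute value at most $\cos(\pi/\ell)<1$. If the caps at $q$ are $qx,qx'$, then $\varphi(u_q)\neq0$ means that the test $(q,x,x')$ fails. By symmetry, the prepared pair is uniform among the ordered pairs of distinct caps at $q$ in $X$. By Lemma~\ref{lem:test}(ii),
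\[
\sum_{q\in Q_2}\Pr[\varphi(u_q)\ne0]\ \ge\ (1-o(1))f|Q_2|\ =\ \Omega\big(s|Q_2|/|R|\big)\ =\ \Omega(s/\beta).
\]
Thus, over the choice of the caps in $Y_2$, the expectation of $|c(\varphi)|$ is at most $\exp(-\Omega(s/\beta))$. By Claim~\ref{cl:count},
\[
\E\sum_{\varphi\in\Phi}|c(\varphi)|\ \le\ \sum_{s\ge1}L^{3s}\exp\big(-\Omega(s(\log L)^2)\big)=o(1).
\]
So whp the right side of (\ref{eq:fourier}) is positive.
\end{proof}

\subsection{Assembling the cycle}
Whp all the preceding statements hold. Take the patches $W_1,\dots,W_m$ of Lemma~\ref{lem:cover}. By Lemma~\ref{lem:span}, their boundaries can be completed to a basis of $\Z(R)$ by the boundaries of a set $T$ of $R$-faces of $Y_0\cup Y_2$. The set $T$ is not empty, since $m=O(n^d/h)$ while $\dim\Z(R)\ge|R|-n^{d-1}=\Omega(\beta n^d)$. Close $W$ to a patch $W_0$ whose boundary lies in the coset of Lemma~\ref{lem:absorb}, and put
\[
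z=z_{W_0}+z_{W_1}+\dots+z_{W_m}+\sum_{\sigma\in T}\sigma .
\]
By Lemma~\ref{lem:assemble} this chain has size $r+1$, and $\partial z\in\Z(R)$.

If $\ell$ is odd, then $\partial z\in\U$. If $\ell=2$, the size of $\partial z$ has the parity of $(d+1)(r+1)$, so $\partial z\in\U$ unless $n$ is exceptional. In the exceptional case, omit one face of $T$ from the sum. As $d+1$ is odd, we then have $\partial z\in\U$, and $z$ has size $r$.

By Lemma~\ref{lem:absorb}, we can change the caps of $W_0$ so that its boundary changes by $-\partial z$. The new sum is a cycle of the same size. Lemma~\ref{lem:assemble} still applies, so the cycle is simple. It is supported on $G\cup Y_1\cup Y_2\subseteq Y^*$. This proves Theorem~\ref{th:main}.\qed

\section{On Dense Complexes and the Linial--Meshulam Complex}
The first consequence of Theorem~\ref{th:main} is deterministic.

\begin{corollary}\label{cor:dirac}
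Fix $d\ge2$, $\gamma>0$ and $\F$, and let $n$ be large. If every ridge has degree at least $(\frac d{d+1}+\gamma)n$ in $X\subseteq K_n^d$, then the largest simple $d$-cycle in $X$ has size $r$ when $n$ is exceptional, and $r+1$ otherwise. In particular this holds for $K_n^d$. The constant $\frac d{d+1}$ cannot be lowered.
\end{corollary}
\begin{proof}
The sizes follow from Theorem~\ref{th:main} and Claim~\ref{cl:necessary}. For the last statement we use the extremal cochain of~\cite{MW}. Split $[n]$ into nearly equal parts $V_0,\dots,V_d$, and let $X$ consist of the faces that miss some part. All degrees are at least $\frac d{d+1}n-d-1$. Let $\varphi(v_1,\dots,v_d)=1$ when $v_i\in V_i$ for all $i$, and let $\varphi$ vanish on the other ridges. Then $\varphi(\partial\sigma)\ne0$ exactly when $\sigma$ meets all the parts. So $X$ does not even contain a hypertree.
\end{proof}

Let $Y_d(n,p)$ be the Linial--Meshulam complex, which contains each face independently with probability $p$.

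\begin{corollary}\label{cor:lm}
Fix $d\ge2$, $\F$ and a real $c$, and let $p=(d\log n+\log\log n+c)/n$. As $n\to\infty$ through non-exceptional values,
\[
\Pr\big[Y_d(n,p)\text{ supports a Hamiltonian $d$-cycle over }\F\big]\ \longrightarrow\ \exp\Big(-\frac{e^{-c}}{(d-1)!}\Big).
\]
\end{corollary}
\begin{proof}
View $Y_d(n,p)$ as an initial segment of the process on $K_n^d$. By Theorem~\ref{th:main} and Claim~\ref{cl:necessary}, the probability differs by $o(1)$ from the probability that no ridge has degree at most $1$. A given ridge has degree at most $1$ with probability $(1+o(1))npe^{-np}$, so the expected number of such ridges tends to $\mu=e^{-c}/(d-1)!$. Any $k$ ridges share at most $\binom k2$ faces, so the $k$th factorial moment tends to $\mu^k$. The number is therefore asymptotically Poisson with mean $\mu$.
\end{proof}

\begin{corollary}
Fix $d\ge2$ and $\F$. For non-exceptional $n$, the number of supports of Hamiltonian $d$-cycles in $K_n^d$ is $n^{(1+o(1))r}$.
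\end{corollary}
\begin{proof}
There are at most $(en)^{r+1}$ sets of $r+1$ faces. For $p=(d+1)L/n$, whp $Y_d(n,p)$ contains one of the supports. So there are at least $\frac12p^{-(r+1)}$ of them.
\end{proof}

\section{Concluding Remarks}
Up to parity, Hamiltonian $d$-cycles appear in dense and in random complexes under the natural analogues of the conditions for graphs. Three questions are not answered by our proof.

The first is the exact form of Corollary~\ref{cor:dirac}: does minimum degree $\frac d{d+1}n+O(1)$ suffice? The second concerns the field, which is fixed in Theorem~\ref{th:main}. Does $Y^*$ whp support Hamiltonian cycles over all fields of odd characteristic at once? The third concerns the fillings studied in~\cite{MNRR}. Given a nonzero $(d-1)$-cycle, when does it first bound a chain whose support is a hypertree in the random process? Our patches give degree $2$ to every ridge outside $R$, so over $\F_2$ a general prescribed boundary would need pieces of a different kind.

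\begin{thebibliography}{99}
\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, First occurrence of Hamilton cycles in random graphs, \emph{Ann. Discrete Math.} 27 (1985), 173--178.
\bibitem{ALM} N. Alon, N. Linial and R. Meshulam, Additive bases of vector spaces over prime fields, \emph{J. Combin. Theory Ser. A} 57 (1991), 203--210.
\bibitem{BHK} E. Babson, C. Hoffman and M. Kahle, The fundamental group of random 2-complexes, \emph{J. Amer. Math. Soc.} 24 (2011), 1--28.
\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting with applications to numerical problems, \emph{J. Comput. System Sci.} 47 (1993), 549--595.
\bibitem{Bo} B. Bollob\'as, The evolution of sparse graphs, in \emph{Graph Theory and Combinatorics}, Academic Press, 1984, 35--57.
\bibitem{Di} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.
\bibitem{GHMN} A. Georgakopoulos, J. Haslegrave, R. Montgomery and B. Narayanan, Spanning surfaces in 3-graphs, \emph{J. Eur. Math. Soc.} 24 (2022), 303--339.
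\bibitem{HKP} C. Hoffman, M. Kahle and E. Paquette, Spectral gaps of random graphs and applications, arXiv:1201.0425.
\bibitem{Jo} T. Johansson, On Hamilton cycles in Erd\H{o}s--R\'enyi subgraphs of large graphs, arXiv:1811.03501.
\bibitem{Ka} G. Kalai, Enumeration of $\Q$-acyclic simplicial complexes, \emph{Israel J. Math.} 45 (1983), 337--351.
\bibitem{KS} J. Koml\'os and E. Szemer\'edi, Limit distribution for the existence of Hamiltonian cycles in a random graph, \emph{Discrete Math.} 43 (1983), 55--63.
\bibitem{KLS} M. Krivelevich, C. Lee and B. Sudakov, Robust Hamiltonicity of Dirac graphs, \emph{Trans. Amer. Math. Soc.} 366 (2014), 3095--3130.
\bibitem{LM} N. Linial and R. Meshulam, Homological connectivity of random 2-complexes, \emph{Combinatorica} 26 (2006), 475--487.
\bibitem{LP} T. {\L}uczak and Y. Peled, Integral homology of random simplicial complexes, arXiv:1607.06985.
\bibitem{LT} Z. Luria and R. J. Tessler, A sharp threshold for spanning 2-spheres in random 2-complexes, arXiv:1609.09837.
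\bibitem{MNRR} R. Mathew, I. Newman, Y. Rabinovich and D. Rajendraprasad, Hamiltonian and pseudo-Hamiltonian cycles and fillings in simplicial complexes, \emph{J. Combin. Theory Ser. B} 150 (2021), 119--143; arXiv:1907.07907.
\bibitem{MNR} R. Meshulam, I. Newman and Y. Rabinovich, Large simple $d$-cycles in simplicial complexes, \emph{Israel J. Math.} 256 (2023), 581--597.
\bibitem{MW} R. Meshulam and N. Wallach, Homological connectivity of random $k$-dimensional complexes, \emph{Random Structures Algorithms} 34 (2009), 408--417.
\bibitem{NP} A. Newman and E. Paquette, The integer homology threshold in $Y_d(n,p)$, arXiv:1808.10647.
\bibitem{Ra} R. Rado, A theorem on independence relations, \emph{Quart. J. Math.} 13 (1942), 83--89.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.
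\end{thebibliography}

\appendix
\section{Proof of Claim~\ref{cl:process}}\label{app}
Let $Y(t)$ be the complex at time $t$, let $n_\rho=|N(\rho)|\in[2n/3,n]$, and put $t_1=2dL/n$. The ridge $\rho$ has degree at most $1$ in $Y(t)$ with probability
\[
\pi_\rho(t)=e^{-tn_\rho}\big(1+n_\rho(e^t-1)\big).
\]
The sum of these probabilities exceeds $L$ at $t=1.9L/n$ and is $o(1)$ at $t=t_1$. So $1.9L/n\le t_0\le t_1$, and whp $Y^*\subseteq Y(t_1)$.

Two ridges share at most one face, so both have degree at most $1$ in $Y(t_0)$ with probability at most $e^{2t_0}\pi_\rho(t_0)\pi_{\rho'}(t_0)$. By Chebyshev's inequality, whp some ridge has degree at most $1$ in $Y(t_0)$, and then $Y(t_0)\subseteq Y^*$. The two earliest faces at any ridge lie in $Y^*$ by definition. Hence whp
\[
G\cup Y_1\cup Y_2\subseteq Y^*\subseteq Y(t_1),
\]
and it suffices to bound degrees, paths and faces in $Y(t_1)$. Each face lies there independently, with probability at most $t_1$.

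\medskip\noindent{\bf (a)} The degree bound follows from Chernoff's bound. Even if five prescribed faces at $\rho$ are ignored, the probability that $\rho$ has fewer than $\delta L$ faces in $Y_0$ is at most
\[
\sum_{k<\delta L}\frac{(2dL)^k}{k!}\,e^{-(1-2\eta)t_0(n_\rho-5-k)}\ \le\ (2ed/\delta)^{\delta L}\,n^{4d\eta+o(1)}e^{-t_0n_\rho}\ \le\ \lambda_\rho:=n^{0.1}e^{-t_0n_\rho},
\]
for small $\delta,\eta$. We have $\sum_\rho\lambda_\rho\le Ln^{0.1}$ and $\lambda_\rho\le n^{-1.1}$. Markov's inequality bounds the number of low ridges.

A shortest path uses distinct faces. There are $O(n^j)$ possible paths from $\rho$ with $j\le4$ distinct faces, each present with probability at most $t_1^j$. Ignore the faces of the path and any face containing both of its ends. The remaining degrees of the ends are then independent of each other and of the path. So the expected number of pairs of low ridges within distance $4$ is $O(L^4)\cdot Ln^{0.1}\cdot n^{-1.1}=o(1)$.

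\medskip\noindent{\bf (b)} Fix $\tau$ and $a\ge1$, and put $k=\lceil20daL/n+\sqrt L\rceil$. Some set of $a$ vertices spans $ka$ such faces with probability at most
\[
\Big(\frac{en}a\Big)^a\Big(\frac{edaL}{nk}\Big)^{ka}.
\]
The second base is at most $1/e$, and for $a<n/L$ it is at most $(a/n)^{1/3}$. So the bound is at most $(eLe^{-\sqrt L})^a$ for $a\ge n/L$, and at most $(a/n)^{a\sqrt L/4}$ for $a<n/L$. Both are $n^{-\omega(1)}$, which allows a union bound over $\tau$ and $a$.

\medskip\noindent{\bf (c)} For two fixed distinct ridges, the expected number of paths of length at most $2$ between them is $O(t_1+nt_1^2)=O(L^2/n)$. Face-disjoint paths are present independently. So the probability that (c) fails is at most
\[
\sum_{2\le s\le L}n^{ds}\big(O(s^2L^2/n)\big)^{2ds}=o(1).
\]
This completes the proof.\qed

\end{document}
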